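\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\H{\mathbb{H}}
\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\P{{\bf P}}
\def\E{{\bf E}}
\newcommand{\V}{{\mathfrak V}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\meet}{meet}
\DeclareMathOperator{\cover}{cover}
\DeclareMathOperator{\scap}{cap}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Exact asymptotics of visibility in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\footnotetext{{\em Mathematics Subject Classification.} Primary 60D05, Secondary 60G55, 60K35.}

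\begin{abstract}
Take an isometry-invariant, locally finite Poisson process of closed convex obstacles in $\H^d$, $d\ge2$, and let $P_r$ be the probability that a fixed observer sees beyond distance $r$ in some direction. For discs of bounded radius and for lines in the plane, Tykesson and Calka found the order of magnitude of $P_r$. We find its exact asymptotics, in every dimension and for every such process. At the critical intensity $P_r=A/r+O(r^{-2}\log^2r)$, where $A$ is explicit for balls and for hyperplanes, and the visible area has an exponential conditional limit law. The estimate extends uniformly through the critical window. Above the critical intensity $P_r$ is asymptotic to a constant times an exponential. We also prove the missing upper bound for visibility inside the covered set in the plane.
\end{abstract}

\section{Introduction}

Scatter obstacles in the hyperbolic space $\H^d$ according to a Poisson process of intensity $\lambda$, and let $\V$ be the largest distance to which an observer at $o\in\H^d$ can see. Each fixed direction is blocked almost surely. Nevertheless, $\V=\infty$ with positive probability when $\lambda$ is below a critical value $\lambda_{gv}$. For balls this goes back to Kahane \cite{K} and Lyons \cite{L}; see Benjamini, Jonasson, Schramm and Tykesson \cite{BJST} for a general treatment in the plane. For hyperplanes, finiteness of $\V$ at $\lambda_{gv}$ is due to Porret-Blanc \cite{PB} when $d=2$, and to B\"uhler, Gusakova and Recke \cite{BGR} when $d\ge3$.

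Tykesson and Calka \cite{TC} studied the tail of $\V$ in the plane, for discs of bounded radius and for lines. They proved that $\P[\V\ge r]$ is of order $1/r$ at $\lambda_{gv}$, and found its exponential order above $\lambda_{gv}$. Their key lemma, which uses the ordering of the circle of directions, says that the second moment bound is sharp up to a factor $4$. In higher dimensions, the mean visible volume was computed by B\"uhler, Hug and Th\"ale \cite{BHT}, and its second moment for hyperplanes by B\"uhler and Th\"ale \cite{BT}. For the related problem of covering a torus by balls, Zhou \cite{Z} recently obtained a bound on the probability of non-covering in all dimensions, with non-sharp constants. To our knowledge, the leading constant in the tail of $\V$ has not been found, or shown to exist, even in the plane.

In this paper we determine that constant. We allow any dimension and any invariant, locally finite Poisson process of closed convex sets. This includes hyperplanes, cylinders, horoballs, and balls with any law of the radius for which $\H^d$ is not completely covered. The main step is to show that near the critical point the second moment bound is off by a factor of exactly $2$, asymptotically. This is the behaviour found by Kolmogorov and Yaglom for critical branching processes (see \cite{LPP}). Our model has no branching property, so we count the dyadic cells of the sphere that contain a visible direction, and follow the reciprocal of the mean count from scale to scale. Our preliminary upper bound, Lemma~\ref{l.order}, is close in spirit to the argument of \cite{Z}, which also combines dyadic cells, positive correlations and a recursion for reciprocals. The exact constant comes from the two-sided expansion in Lemma~\ref{l.block}.

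Section~\ref{s.not} describes the model, states Theorems~\ref{t.main} and~\ref{t.above}, and evaluates the constants. Section~\ref{s.main} treats the critical window and Section~\ref{s.above} treats fixed intensities above $\lambda_{gv}$. In Section~\ref{s.cov} we turn to visibility inside the covered set, for which the upper bound was left open in \cite{TC}.

\section{Notation and main results}\label{s.not}

Let $d\ge2$ and $n=d-1$. Write $\kappa_k$ and $\omega_k$ for the volume and the surface area of the unit ball of $\R^k$. For $E\subset\H^d$, let $[E]$ be the family of closed convex sets that meet $E$. Fix an isometry-invariant measure $\Lambda_1$ on the nonempty closed convex sets, with the Borel structure of the Fell topology, such that $\Lambda_1[E]<\infty$ for compact $E$. The \emph{obstacles} are the points of a Poisson process with intensity measure $\Lambda=\lambda\Lambda_1$. Their union $\cC$ is a closed set.

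Let $\S$ be the $n$-dimensional sphere of directions at $o$, with uniform probability measure $\sigma$. For $\xi\in\S$ and $r\le\infty$, let $L_r(\xi)$ be the closed geodesic segment (or ray) of length $r$ from $o$ in direction $\xi$. Put
\[
Y_r=\{\xi:L_r(\xi)\cap\cC=\emptyset\},\qquad y_r=\sigma(Y_r),\qquad \V=\sup\{r:Y_r\ne\emptyset\},
\]
with $\sup\emptyset=0$. For finite $r$ the set $Y_r$ is open, and the events $\{\V>r\}$, $\{Y_r\neq\emptyset\}$ and $\{y_r>0\}$ coincide.

If a segment is cut in two at a point, then a convex set meets both parts exactly when it contains that point. So $\Lambda[L_r(\xi)]-\Lambda[\{o\}]$ is additive in $r$, and
\begin{equation}\label{e.f}
f(r):=\P[\xi\in Y_r]=e^{-\Lambda[L_r(\xi)]}=e^{-\beta-\alpha r}
\end{equation}
for constants $\alpha,\beta\ge0$ proportional to $\lambda$. We assume $\alpha>0$, since otherwise $\V=\infty$ almost surely on $\{o\notin\cC\}$. Put
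\[
\delta=\alpha-n,
\]
and let $\lambda_{gv}$ be the intensity at which $\delta=0$.

Positive constants $c,C$, and those implied by $O(\cdot)$ and by the two-sided bound $\Theta(\cdot)$, depend only on $\Lambda_1$ and on a compact subinterval of $(0,\infty)$ in which $\lambda$ varies. The result that we sharpen is the following.

\begin{theorem}[Tykesson and Calka \cite{TC}]
Let $d=2$, and let the obstacles be discs of bounded random radius, or lines. For large $r$, the probability $\P[\V\ge r]$ is $\Theta(1/r)$ if $\alpha=1$, and $\Theta(e^{-(\alpha-1)r})$ for each fixed $\alpha>1$.
\end{theorem}

Our constants are expressed through an observer at infinity. In the half-space model $\R^n\times(0,\infty)$, let $\gamma_v=\{v\}\times[1,\infty)$ and
\[
\cA(v)=[\gamma_v]\setminus[\gamma_0],\qquad \tau(|v|)=e^{-\Lambda(\cA(v))}.
\]
Let $Z$ be the Lebesgue measure of the set of $v\in\R^n$ such that no obstacle belongs to $\cA(v)$. Lemma~\ref{l.second} shows that the finite limit
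\begin{equation}\label{e.b}
b=\lim_{u\to\infty}\log\big(u^\alpha\tau(u)\big)
\end{equation}
exists. Like $\alpha$ and $\beta$, it is proportional to $\lambda$. Define
\[
A=2^{1-n}\,\frac{\omega_{n+1}}{\omega_n}\,e^{-\beta-b},\qquad\text{with $\beta$ and $b$ evaluated at }\lambda=\lambda_{gv}.
\]

\begin{theorem}\label{t.main}
Let $r\ge2$, $|\delta|\le1/2$ and $\ell=\min(r,1/|\delta|)$. Uniformly in $r$ and $\delta$,
\begin{equation}\label{e.main}
\P[\V>r]=A\,\frac{\delta}{e^{\delta r}-1}\left(1+O\Big(\frac{\log^2\ell}{\ell}\Big)\right),
\end{equation}
where $\delta/(e^{\delta r}-1)$ means $1/r$ if $\delta=0$. In particular,
\begin{align*}
\P[\V>r]&=\frac Ar+O\Big(\frac{\log^2r}{r^2}\Big)&&\text{if }\lambda=\lambda_{gv},\\
\P[\V=\infty]&=A|\delta|+O\big(\delta^2\log^2|\delta|\big)&&\text{as }\lambda\uparrow\lambda_{gv}.
\end{align*}
Moreover, as $\ell\to\infty$, the law of $y_r/\E[y_r\mid\V>r]$ given $\V>r$ converges to the exponential law of mean $1$.
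\end{theorem}

\begin{theorem}\label{t.above}
For every $\lambda>\lambda_{gv}$ we have $0<\E[1/Z]<\infty$ and
\[
\lim_{r\to\infty}e^{\delta r}\,\P[\V>r]=2^{-n}\omega_{n+1}e^{-\beta}\,\E[1/Z].
\]
If $d=2$, this limit equals $\pi e^{-\beta}\big/\int_0^\infty\tau(u)\,du$.
\end{theorem}

The same asymptotics for $\P[\V\ge r]$ follow by monotonicity. We do not know whether the logarithmic factor in \eqref{e.main} is needed.

\subsection{The values of the constants}

Consider balls whose centres have intensity $\lambda$ and whose radii are independent copies of $R>0$. Local finiteness means $\E[e^{nR}]<\infty$. If this fails, then $o$ is covered almost surely and $\V=0$. So our theorems place no real restriction on $R$.

\begin{proposition}\label{p.const}
\emph{(a)} For hyperplanes, $\beta=b=0$ and $\tau(u)=e^{-\alpha\arsinh(u/2)}$.

\emph{(b)} For balls, $\beta$ is $\lambda$ times the mean volume of a ball, $\alpha=\lambda\kappa_n\E[\sinh^nR]$, and
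\[
b=\alpha\,\E[\log(2U)]-\lambda\kappa_n\E\left[\sinh^nR\,\log\coth R+\int_0^{\pi/2}\frac{(\sinh R\sin\varphi)^{n+1}}{\cosh R+\sinh R\cos\varphi}\,d\varphi\right].
\]
Here $U$ is the modulus of the first coordinate of a uniform point in the unit ball of $\R^n$.
\end{proposition}

\begin{proof}
(a) Clearly $\beta=0$. Almost every hyperplane meets none or two of the sides of the triangle with vertices $(0,1)$, $(v,1)$, $\infty$. By symmetry, $\Lambda(\cA(v))$ is half the measure of the hyperplanes that meet the finite side. That side has length $2\arsinh(|v|/2)$.

(b) The ball with centre $(x,t)$ and radius $R$ is the Euclidean ball with centre $(x,t\cosh R)$ and radius $t\sinh R$. It meets $\gamma_v$ exactly when $|v-x|\le\varrho$, where
\[
\varrho=\begin{cases}t\sinh R,&t\ge1/\cosh R,\\ (2t\cosh R-1-t^2)^{1/2}<1,&e^{-R}\le t<1/\cosh R.\end{cases}
\]
For smaller $t$ it meets no $\gamma_v$. Let $|v|=u\ge2$. The set $\{x:|v-x|\le\varrho<|x|\}$ has volume $\kappa_n\varrho^n\P[2\varrho U\le u]$. Integrating against $\lambda t^{-n-1}dt$ gives
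\[
\Lambda(\cA(v))=\lambda\kappa_n\E\left[\sinh^nR\,\log\frac{u\coth R}{2U}+\int_{e^{-R}}^{1/\cosh R}\frac{(2t\cosh R-1-t^2)^{n/2}}{t^{n+1}}\,dt\right],
\]
with $U$ independent of $R$. Substitute $1/t=\cosh R+\sinh R\cos\varphi$ and compare with \eqref{e.b}.
\end{proof}

For hyperplanes, $\V$ is the radius of the smallest ball about $o$ containing the cell of $o$. At criticality we get $\P[\V>r]\sim\pi/r$ in $\H^2$ and $\P[\V>r]\sim1/r$ in $\H^3$. For lines in $\H^2$ with $\alpha>1$, we get
\[
\P[\V>r]\sim\frac{\pi(\alpha^2-1)}{2\alpha}\,e^{-(\alpha-1)r}.
\]
For discs in $\H^2$ we have $\E[\log U]=-1$, and the integral in (b) equals $\frac\pi2(\cosh R-1)-\sinh R+\arctan\sinh R$. Hence
\[
A=\frac\pi2\exp\left(\frac{\E\big[\sinh R\,\log\coth R+\arctan\sinh R-\frac\pi2(\cosh R-1)\big]}{\E[\sinh R]}\right).
\]

\section{Proof of Theorem~\ref{t.main}}\label{s.main}

From now on $r\ge2$ unless stated otherwise. We write $d_\H$ for hyperbolic distance, $\dist$ and $\diam$ for angular distance and diameter on $\S$, and $\scap(\xi,\phi)$ for the closed cap of radius $\phi$ about $\xi$.

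\subsection{Shadows}

The \emph{shadow} of a closed convex set $K$ is $S_r(K)=\{\xi:K\cap L_r(\xi)\ne\emptyset\}$. So $Y_r$ is the complement of the shadows of the obstacles. A shadow \emph{splits} a set if it meets the set without containing it.

If $o\in K$, the shadow is all of $\S$. Otherwise, use the Klein model centred at $o$, in which $K$ is convex in the Euclidean sense. Then $S_r(K)$ generates a convex cone. Let $t=d_\H(o,K)$ and let $p$ be the point of $K$ nearest to $o$. We have $|p|=\tanh t$ and $\langle x,p\rangle\ge|p|^2$ on $K$. So every $x\in K$ makes an angle at most $\arccos\tanh t\le2e^{-t}$ with $p$. In all cases,
\begin{equation}\label{e.diam}
\diam S_r(K)\le4e^{-d_\H(o,K)}.
\end{equation}

\begin{lemma}\label{l.split}
Let $\xi\in\S$, $s\ge0$, $\phi>0$ and $0<r<\infty$.

\emph{(a)} $\Lambda\{K:d_\H(o,K)\le s,\ S_r(K)\text{ splits }\scap(\xi,\phi)\}\le C\big(\phi e^s+(\phi e^s)^n\big)$.

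\emph{(b)} If $r\ge s+1$, then $\Lambda\{K:d_\H(o,K)\le s,\ \xi\in S_\infty(K)\setminus S_r(K)\}\le Ce^{2(s-r)}$.
\end{lemma}

\begin{proof}
(a) Let $d_\H(o,K)\in[i,i+1)$ and $o\notin K$. The cone over $S_r(K)$ meets each facet of $[-1,1]^d$ in a convex set of diameter $O(e^{-i})$. The boundary of such a set is the image of an enclosing $(n-1)$-sphere under the nearest point projection, which is $1$-Lipschitz. So $\partial S_r(K)$ can be covered by $C(1+e^{-i}/\phi)^{n-1}$ caps of radius $\phi$. Hence the set of $\xi$ for which $S_r(K)$ splits $\scap(\xi,\phi)$ has $\sigma$-measure at most $C\phi(\phi+e^{-i})^{n-1}$.

A ball of radius $i+1$ is covered by $Ce^{ni}$ unit balls, so these $K$ have $\Lambda$-measure at most $Ce^{ni}$. The quantity in (a) does not depend on $\xi$. Average it over $\xi$ and sum over integers $0\le i\le s$.

(b) Take such a $K$, with $t$ and $p$ as above, and take $x\in K\cap L_\infty(\xi)$. Put
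\[
\eps=\frac{1-\tanh r}{1-\tanh t}\le2e^{2(t-r)}<\frac12,\qquad x'=(1-\eps)x+\eps p\in K.
\]
Then $|x'|\le\tanh r$, so the direction of $x'$ belongs to $S_r(K)$. Since $|x|\ge|p|$, the angle between $x'$ and $x$ is at most $2\eps\cdot2e^{-t}\le8e^{s-2r}$. Thus $S_r(K)$ splits $\scap(\xi,8e^{s-2r})$, and (a) applies.
\end{proof}

For $D,F\subset\S$, let $\meet(D,F)$ be the $\Lambda$-measure of the $K$ such that $S_r(K)$ meets both $D$ and $F$. Let $\cover(D)$ be the measure of those with $S_r(K)\supset D$.

\begin{lemma}\label{l.meet}
Let $0<\theta\le\pi$, and let $D,F\subset\S$ be nonempty.

\emph{(a)} If $\diam D\le\theta$, then $\cover(D)\ge\alpha\min(r,\log(1/\theta))-C$.

\emph{(b)} If $\dist(D,F)\ge\theta$ and $\diam D\le a\theta$, then $\meet(D,F)\le\alpha\log(1/\theta)+C(a)$.

\emph{(c)} If $\dist(D,F)\ge\theta$ and both diameters are at most $\phi\le\theta$, then
\[
0\le\meet(D,F)-\cover(D\cup F)\le C\phi/\theta.
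\]
\end{lemma}

\begin{proof}
Fix $\xi\in D$. For (a), take $s=\min(r,\log^+(1/\theta))$. The shadow of any $K\in[L_s(\xi)]$ contains or splits $\scap(\xi,\theta)$. Now use \eqref{e.f} and Lemma~\ref{l.split}(a).

For (b) and (c), take $s=\log(4/\theta)$. By \eqref{e.diam}, every $K$ counted in $\meet(D,F)$ has $d_\H(o,K)\le s$. In (b), either $S_r(K)$ splits $\scap(\xi,a\theta)$, or $K\in[L_{s+1}(\xi)]$, or $\xi\in S_\infty(K)\setminus S_{s+1}(K)$. In (c), every $K$ counted in the difference splits one of two fixed caps of radius $\phi$. Both claims follow from \eqref{e.f} and Lemma~\ref{l.split}.
\end{proof}

\subsection{The second moment}

Put $W_r=y_r/f(r)$, so that $\E[W_r]=1$. For directions $\xi,\xi'$ at angle $\theta$, let
\[
\psi_r(\theta)=\psi(\xi,\xi')=\frac{\P[\xi,\xi'\in Y_r]}{f(r)^2}=e^{\cover(\{\xi,\xi'\})}.
\]
Lemma~\ref{l.meet} and the trivial bound $\psi_r\le1/f(r)$ give
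\begin{equation}\label{e.psi}
\psi_r(\theta)=\Theta\big(\max(\theta,e^{-r})^{-\alpha}\big).
\end{equation}

To refine this, place the observer at $o_r=(0,e^r)$ in the half-space model, and let $x_0=(0,1)$. Let $x=(v,t)$ be a point at distance $r$ from $o_r$, seen at angle $\theta$ from $x_0$. Then $t=e^r/(\cosh r+\sinh r\cos\theta)$ and $|v|=t\sinh r\sin\theta$. For small $\theta$ this gives, uniformly in $r$,
\begin{equation}\label{e.coord}
t=1+O(\theta^2),\qquad|v|=\theta\sinh r\,(1+O(\theta^2)).
\end{equation}
Let $\cA_r(x)$ be the family of $K$ that meet the segment $o_rx$ but not the segment $o_rx_0$. Thus $e^{-\Lambda(\cA_r(x))}=f(r)\psi_r(\theta)$.

\begin{lemma}\label{l.horo}
For $\theta\le c$ we have $\Lambda(\cA_r(x)\,\triangle\,\cA(v))\le C\theta$. In particular, $f(r)\psi_r(\theta)=\tau(|v|)e^{O(\theta)}$.
\end{lemma}

\begin{proof}
Let $I$ be a segment of length $s\ge1/2$, and obtain $I'$ by moving one endpoint a distance $\eps\le1/10$. Seen from the other endpoint, the direction changes by $O(\eps e^{-s})$, and the length changes by at most $\eps$. So Lemma~\ref{l.split}(a) and \eqref{e.f} give
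\begin{equation}\label{e.move}
\Lambda([I]\,\triangle\,[I'])\le C\eps.
\end{equation}

Write $\approx$ for equality up to a family of measure $O(\theta)$. Put $I_v=\{v\}\times[1,e^r]$ and $I_v^+=\{v\}\times[e^r,\infty)$. By \eqref{e.coord}, the endpoints of $o_rx$ are within $O(\theta)$ of those of $I_v$. Two applications of \eqref{e.move} give $\cA_r(x)\approx[I_v]\setminus[I_0]$.

Cut $I_v^+$ and $I_0^+$ into unit segments. The endpoints of the $i$th pair are $O(\theta e^{-i})$ apart, so \eqref{e.move} gives $[I_v^+]\approx[I_0^+]$. Therefore
\[
\cA(v)\approx[I_v]\setminus\big([I_0]\cup[I_v^+]\big).
\]
Finally, a convex set that meets $I_v$ and $I_v^+$ but not $I_0$ contains $(v,e^r)$ but not $o_r$. By \eqref{e.f}, such sets have measure at most $\alpha\,d_\H((v,e^r),o_r)=O(\theta)$.
\end{proof}

\begin{lemma}\label{l.second}
The limit \eqref{e.b} exists and is finite. If $|\delta|\le1/2$, then
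\[
\E[W_r^2]=\frac2A\cdot\frac{e^{\delta r}-1}{\delta}\,\big(1+O(1/\ell)\big).
\]
\end{lemma}

\begin{proof}
By \eqref{e.diam} and Lemma~\ref{l.split}(b), for $r'\ge r\ge\log(4/\theta)+1$,
\[
0\le\log\psi_{r'}(\theta)-\log\psi_r(\theta)\le C(\theta e^r)^{-2}.
\]
Fix $u'\ge u\ge10$. Let $\theta\to0$, choosing $r$ and $r'$ so that $|v|$ equals $u$ and $u'$ respectively. Then $\theta e^r\to2u$ and $r'-r\to\log(u'/u)$. Lemma~\ref{l.horo} turns the last display into
\[
0\le\log\big(u'^{\alpha}\tau(u')\big)-\log\big(u^\alpha\tau(u)\big)\le Cu^{-2}.
\]
So $b$ exists, and $\tau(u)=u^{-\alpha}e^{b+O(u^{-2})}$ for $u\ge10$. Insert this in Lemma~\ref{l.horo}, and use \eqref{e.psi} when $\theta\ge c$ or $\theta e^r\le C$. We obtain
\[
\psi_r(\theta)=e^{\beta+b}(2/\theta)^\alpha\big(1+O(\theta+(\theta e^r)^{-2})\big),\qquad e^{-r}\le\theta\le\pi.
\]
Together with \eqref{e.psi} for $\theta<e^{-r}$, this yields
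\[
\E[W_r^2]=\frac{\omega_n}{\omega_{n+1}}\int_0^\pi\psi_r(\theta)\sin^{n-1}\theta\,d\theta
=\frac{2^\alpha\omega_n}{\omega_{n+1}}\,e^{\beta+b}\,\frac{e^{\delta r}-1}{\delta}+O(1+e^{\delta r}).
\]
The relative error is $O(\delta\coth(\delta r/2))=O(1/\ell)$. Replacing $\alpha,\beta,b$ by their critical values costs a factor $1+O(|\delta|)$.
\end{proof}

\subsection{Hitting probabilities}

Fix $z\in(0,\infty]$. If $z=\infty$, let $X=Y_r$. Otherwise let $X$ be the intersection of $Y_r$ with an independent Poisson process on $\S$ of intensity $z\sigma/f(r)$, whose points we call \emph{test points}. A set $D\subset\S$ is \emph{hit} if it meets $X$, and $q(D)$ is the probability of this event. The function $q$ is rotation invariant, and
\[
q(\S)=\P[\V>r]\quad(z=\infty),\qquad q(\S)=1-\E[e^{-zW_r}]\quad(z<\infty).
\]
No constant below depends on $z$.

\begin{lemma}\label{l.dec}
Let $D$ and $F$ be disjoint, and let $E$ be an event determined by $X\cap F$. Then
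\begin{align}
\P[D\text{ is hit},\ E]&\le e^{\meet(D,F)}q(D)\,\P[E],\label{e.up}\\
\P[D\text{ and }F\text{ are hit}]&\ge e^{\cover(D\cup F)}q(D)\,q(F).\label{e.low}
\end{align}
\end{lemma}

\begin{proof}
Call an obstacle \emph{shared} if its shadow meets both $D$ and $F$. Let $H$ be the event that $D$ is hit once the shared obstacles are deleted. It depends only on the test points in $D$ and on the obstacles whose shadows meet $D$ but not $F$. So $H$ is independent of $E$, and also of the shared obstacles. Hence the left side of \eqref{e.up} is at most $\P[H]\P[E]$, while $q(D)\ge e^{-\meet(D,F)}\P[H]$. This proves \eqref{e.up}.

Let $H'$ be the event that no single shadow contains $D\cup F$. Each of the two hitting events implies $H'$, and given $H'$ the obstacles still form a Poisson process. Given the obstacles, the two hitting events are independent, and their probabilities are decreasing functions of the obstacles. Such functions of a Poisson process are positively correlated, by the Harris--FKG inequality \cite[Theorem~20.4]{LP}. Applying it under $\P[\,\cdot\mid H']$ gives the lower bound $q(D)q(F)/\P[H']$, which is \eqref{e.low}.
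\end{proof}

Let $\cP_0=\{\S\}$. For $k\ge1$, divide each facet of $[-1,1]^d$ into $2^{kn}$ equal cubes and project them radially to $\S$. Assign the boundary points so as to get nested partitions $\cP_k$ into \emph{cells}. A cell of $\cP_k$ has diameter $O(2^{-k})$ and contains a cap of radius $c2^{-k}$. Two cells of $\cP_k$ with disjoint closures are at distance at least $c2^{-k}$. Put $J=\lfloor r/\log2\rfloor$ and
\[
h_k=\sum_{Q\in\cP_k}q(Q),\qquad \Psi_k=\sum_{Q\in\cP_k}\iint_{Q\times Q}\psi\,d\sigma\,d\sigma,\qquad w_k=2^{k\delta},\qquad T_k=\sum_{i=k}^Jw_i.
\]
Thus $h_k$ is the mean number of hit cells and is nondecreasing in $k$. Also $h_0=q(\S)$ and $\Psi_0=\E[W_r^2]$. Summing \eqref{e.psi} over dyadic annuli gives, for $k\le J$ and $\xi\in Q\in\cP_k$,
\begin{equation}\label{e.row}
\int_Q\psi(\xi,\xi')\,\sigma(d\xi')\le CT_k,\qquad\Psi_k\le CT_k,\qquad\Psi_0=\Theta(T_0).
\end{equation}

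Rotation invariance has two further consequences. First, each cell of $\cP_k$ can be covered by a bounded number of rotated copies of any other. Hence
\begin{equation}\label{e.cell}
q(Q)=\Theta(2^{-kn}h_k)=\Theta(\sigma(Q)h_k),\qquad Q\in\cP_k.
\end{equation}
Second, let $D^{(m)}$ be the $C2^{-m}$-neighbourhood of $D$. Then
\begin{equation}\label{e.rot}
q(D)\le h_m\,\sigma(D^{(m)}).
\end{equation}
Indeed, for any rotation $O$, $q(D)$ is at most the sum of $q(Q)$ over the $Q\in\cP_m$ such that $OQ$ meets $D$. If $O$ is uniformly random, then $OQ$ meets $D$ with probability at most $\sigma(D^{(m)})$.

\begin{lemma}\label{l.order}
For $0\le k\le J$,
\[
\frac1{1/z+CT_k}\le h_k\le\min\Big(z,\frac C{T_k}\Big).
\]
\end{lemma}

\begin{proof}
Let $z<\infty$ and $Q\in\cP_k$. The number of points of $X$ in $Q$ has mean $z\sigma(Q)$. By \eqref{e.row}, its second moment is at most $z\sigma(Q)+Cz^2\sigma(Q)T_k$. This gives $h_k\le z$ and, by Cauchy--Schwarz, the lower bound. The lower bound for $z=\infty$ follows by letting $z\to\infty$.

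Since $q(Q)\le e^{-\cover(Q)}$, Lemma~\ref{l.meet}(a) gives $h_J\le C/w_J$. Now let $k<J$. Pick two children $Q_1,Q_2\in\cP_{k+1}$ of each $Q\in\cP_k$. By \eqref{e.low}, Lemma~\ref{l.meet}(a) and \eqref{e.cell},
\[
\sum_{Q'\in\cP_{k+1},\,Q'\subset Q}q(Q')-q(Q)\ge\P[Q_1\text{ and }Q_2\text{ are hit}]\ge c\,2^{k\alpha}\,2^{-2kn}h_{k+1}^2.
\]
Summing over $Q$ gives
\begin{equation}\label{e.rec}
h_{k+1}-h_k\ge c\,w_kh_{k+1}^2,\qquad\text{and hence}\qquad\frac1{h_k}\ge\frac1{h_{k+1}}+c\,w_k.
\end{equation}
Iterating, $1/h_k\ge cT_k$.
\end{proof}

Taking $z=\infty$ and $k=0$, we already have the order of magnitude:
\begin{equation}\label{e.order}
\P[\V>r]=\Theta(1/T_0)=\Theta\Big(\frac{\delta}{e^{\delta r}-1}\Big).
\end{equation}

\subsection{The factor two}

We now make \eqref{e.rec} precise by inclusion and exclusion. The next lemma controls the error terms.

\begin{lemma}\label{l.fact}
Let $k<m\le J$ and $w\ge w_k+\dots+w_m$. Consider a family of sets with pairwise disjoint closures, called \emph{pieces}, each of which is a union of cells of $\cP_m$. For $Q\in\cP_k$, let $\nu_Q$ be the number of hit pieces contained in $Q$. Then
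\[
\sum_{Q\in\cP_k}\E\binom{\nu_Q}2\le Ch_m^2w,\qquad\sum_{Q\in\cP_k}\E\binom{\nu_Q}3\le Ch_m^3w^2.
\]
\end{lemma}

\begin{proof}
It suffices to count pairs and triples of hit cells $Q_1,Q_2,Q_3\in\cP_m$ that lie in the same $Q$ but in distinct pieces. Their distances $\theta_{ij}$ lie between $c2^{-m}$ and $C2^{-k}$. By \eqref{e.up} and Lemma~\ref{l.meet}(b),
\begin{align*}
\P[Q_1,Q_2\text{ are hit}]&\le C\theta_{12}^{-\alpha}\,q(Q_2)\,q(Q_1),\\
\P[Q_1,Q_2,Q_3\text{ are hit}]&\le C(\theta_{13}^{-\alpha}+\theta_{23}^{-\alpha})\,q(Q_3)\,\P[Q_1,Q_2\text{ are hit}].
\end{align*}
For a fixed $Q_i$, group the cells $Q_j$ by the dyadic scale of $\theta_{ij}$. By \eqref{e.cell}, the sum of $\theta_{ij}^{-\alpha}q(Q_j)$ is at most $Ch_m\sum_{a=k}^m2^{a\alpha}2^{-an}\le Ch_mw$. Sum first over $Q_3$, then over $Q_2$, then over $Q_1$.
\end{proof}

\begin{lemma}\label{l.block}
Let $g$ be an integer exceeding a suitable constant. Suppose that $0\le k<j$, that $j+4g\le J$, and that $w:=w_k+\dots+w_{j+4g}\le T_k/2$. Then
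\[
\left|\frac1{h_k}-\frac1{h_j}-\frac{\Psi_k-\Psi_j}2\right|\le C\left(\frac{w^2}{T_k}+2^{-g}\Big(\frac1z+T_k\Big)\right).
\]
\end{lemma}

\begin{proof}
Put $h=(1/z+T_k)^{-1}$, $\eps=2^{-g}$ and $m=j+3g$. Then $hw\le hT_k\le1$. Since $T_{j+4g}\ge T_k/2$, Lemma~\ref{l.order} gives $h_a=\Theta(h)$ for $k\le a\le j+4g$.

For $a\ge1$, let $G_a$ be the union of the cells of $\cP_{a+g}$ whose closures lie in the interior of a cell of $\cP_a$. For each $D\in\cP_a$, the set $D\cap G_a$ omits a fraction $O(\eps)$ of $D$, and is at distance at least $c2^{-a-g}$ from $\S\setminus D$.

\smallskip\noindent\emph{Step 1: $h_a$ varies little.} Take as pieces the sets $D\cap G_m$ with $D\in\cP_m$. The number of hit cells of $\cP_m$ is at most the number of hit pieces plus the number of hit cells of $\cP_{m+g}$ outside $G_m$. The latter has mean $O(\eps h)$, by \eqref{e.cell}. Also $\nu_Q\le{\bf1}\{Q\text{ is hit}\}+\binom{\nu_Q}2$ for $Q\in\cP_k$. So Lemma~\ref{l.fact}, at level $m+g$, gives
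\begin{equation}\label{e.slow}
0\le h_m-h_k\le Ch(hw+\eps).
\end{equation}

\smallskip\noindent\emph{Step 2: reduction to pairs.} Let $G=G_j\cap G_{j+2g}$. It is a union of cells of $\cP_m$, and $\sigma(\S\setminus G)=O(\eps)$. By \eqref{e.cell},
\begin{equation}\label{e.G}
\E\,\#\{Q\in\cP_a:Q\cap G\text{ is hit}\}=h_a+O(\eps h),\qquad a\le m.
\end{equation}
From now on, the pieces are the nonempty sets $D\cap G$ with $D\in\cP_{j+2g}$. For $Q\in\cP_k$, let $N_Q$ be the number of cells of $\cP_j$ in $Q$ that contain a hit piece. Let $\Pi_Q$ be the number of unordered pairs of hit pieces in $Q$ that lie in different cells of $\cP_j$.

If $\nu_Q\le2$, then $(N_Q-1)^+=\Pi_Q$. If $\nu_Q\ge3$, both numbers lie between $0$ and $\binom{\nu_Q}2\le3\binom{\nu_Q}3$. By \eqref{e.G} for $a=j$ and $a=k$, and by Lemma~\ref{l.fact},
\begin{equation}\label{e.pairs}
h_j-h_k=\sum_Q\E[(N_Q-1)^+]+O(\eps h)=\sum_Q\E[\Pi_Q]+O(h^3w^2+\eps h).
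\end{equation}

\smallskip\noindent\emph{Step 3: the mean number of pairs.} Let $\Delta$ be the set of $(\xi,\xi')$ that lie in the same cell of $\cP_k$ but in different cells of $\cP_j$. Then $\iint_\Delta\psi=\Psi_k-\Psi_j$. Put $\Delta'=\Delta\cap(G\times G)$. Pairs in $\Delta'$ are at distance between $c2^{-j-g}$ and $C2^{-k}$. So \eqref{e.psi} and \eqref{e.row} give
\begin{equation}\label{e.Delta}
\sup_\xi\int_{\{\xi':(\xi,\xi')\in\Delta'\}}\psi(\xi,\xi')\,\sigma(d\xi')\le Cw,\qquad\iint_{\Delta\setminus\Delta'}\psi\le C\eps T_k.
\end{equation}

Let $D,D'$ be pieces in different cells of $\cP_j$. Their diameters are $O(\eps)$ times their distance. For $\xi\in D$ and $\xi'\in D'$, the number $\log\psi(\xi,\xi')$ lies between $\cover(D\cup D')$ and $\meet(D,D')$. Hence Lemmas~\ref{l.dec} and~\ref{l.meet}(c) give
\[
\P[D\text{ and }D'\text{ are hit}]=(1+O(\eps))\,q(D)\,q(D')\,\psi(\xi,\xi').
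\]
Define $\rho$ on $G$ by setting $\rho=q(D)/\sigma(D)$ on each piece $D$. Then
\begin{equation}\label{e.rho}
\sum_Q\E[\Pi_Q]=\frac{1+O(\eps)}2\iint_{\Delta'}\rho(\xi)\rho(\xi')\psi(\xi,\xi')\,\sigma(d\xi)\sigma(d\xi').
\end{equation}

The function $\rho$ is nearly constant in the mean. Indeed, each piece satisfies $\sigma(D^{(m)})\le(1+C\eps)\sigma(D)$, so \eqref{e.rot} gives $\rho\le\bar h:=(1+C\eps)h_m$. On the other hand, $\int_G\rho\,d\sigma\ge h_k-C\eps h$ by \eqref{e.G} with $a=j+2g$. By \eqref{e.slow},
\[
\int_G|\bar h-\rho|\,d\sigma\le Ch(hw+\eps),\qquad|\bar h^2-h_jh_k|\le Ch^2(hw+\eps).
\]
By the first bound in \eqref{e.Delta}, replacing $\rho(\xi)\rho(\xi')$ by $h_jh_k$ changes the integral in \eqref{e.rho} by $O(h^2w(hw+\eps))$. By the second bound, replacing $\Delta'$ by $\Delta$ then changes it by $O(\eps h^2T_k)$. Since $hw\le hT_k\le1$, equation \eqref{e.pairs} becomes
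\[
h_j-h_k=\tfrac12h_jh_k(\Psi_k-\Psi_j)+O(h^3w^2+\eps h).
\]
Divide by $h_jh_k=\Theta(h^2)$ and use $h\le1/T_k$.
\end{proof}

\begin{proposition}\label{p.two}
If $|\delta|\le1/2$ and $\ell$ is large enough, then for all $z\in(0,\infty]$,
\[
\frac1{q(\S)}=\left(\frac1z+\frac{\E[W_r^2]}2\right)\left(1+O\Big(\frac{\log^2\ell}\ell\Big)\right).
\]
\end{proposition}

\begin{proof}
Let $\bar w=\max_{0\le i\le J}w_i$. Summing the geometric series shows that $T_0=\Theta(\ell\bar w)$. Put
\[
g=\lceil2\log_2\ell\rceil,\qquad\eta=(4g+1)\bar w=\Theta\big(T_0\,\ell^{-1}\log\ell\big).
\]
Start with $k_0=0$. As long as $T_{k_p}\ge6\eta$, let $k_{p+1}$ be the least $j$ with $T_j\le T_{k_p}-\eta$. Then $T_{k_{p+1}}\ge T_{k_p}-2\eta\ge4\eta$, which forces $k_{p+1}+4g\le J$. Lemma~\ref{l.block} therefore applies to $k=k_p$ and $j=k_{p+1}$, with $w\le3\eta\le T_k/2$.

The construction stops after $M\le T_0/\eta\le C\ell$ steps, and $T_{k_p}\ge(M-p)\eta$. Summing the lemma over $p<M$ gives
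\[
\left|\frac1{h_0}-\frac1{h_{k_M}}-\frac{\Psi_0-\Psi_{k_M}}2\right|\le C\eta\log\ell+\frac C\ell\Big(\frac1z+T_0\Big).
\]
Since $T_{k_M}<6\eta$, Lemma~\ref{l.order} and \eqref{e.row} give $1/h_{k_M}=1/z+O(\eta)$ and $\Psi_{k_M}=O(\eta)$. It remains to recall that $h_0=q(\S)$ and $\Psi_0=\E[W_r^2]=\Theta(T_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
For bounded $\ell$, \eqref{e.main} follows from \eqref{e.order}. For large $\ell$, Proposition~\ref{p.two} with $z=\infty$ says that
\[
p:=\P[\V>r]=2\,\frac{\E[y_r]^2}{\E[y_r^2]}\left(1+O\Big(\frac{\log^2\ell}\ell\Big)\right),
\]
and Lemma~\ref{l.second} gives \eqref{e.main}. The two special cases follow by taking $\delta=0$, and by letting $r\to\infty$ with $\delta<0$.

Finally, $pW_r=y_r/\E[y_r\mid\V>r]$. For $s>0$, Proposition~\ref{p.two} with $z=sp$ gives
\[
1-\E[e^{-spW_r}\mid\V>r]=\frac{1-\E[e^{-spW_r}]}p\longrightarrow\frac s{1+s}\qquad(\ell\to\infty).
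\]
So the conditional Laplace transform converges to $1/(1+s)$.
\end{proof}

\section{Proof of Theorem~\ref{t.above}}\label{s.above}

We use size-biasing, as is done for branching processes in \cite{LPP}. The difficulty is that $Y_r$ might be nonempty but extremely small. The following lemma excludes this.

\begin{lemma}\label{l.thin}
For $0<\eps\le1$ we have $\P[0<y_r\le\eps^ne^{-nr}]\le C\eps e^{-\delta r}$.
\end{lemma}

\begin{proof}
Suppose that the event occurs. The nonempty shadows are finite in number, and each generates a closed convex cone in $\R^d$. Let $\Phi(x)$ be the Euclidean distance from $x$ to the union of these cones. The maximum of $\Phi$ on $[-1,1]^d$ is positive, because $Y_r\neq\emptyset$. It is at most $\phi:=C\eps e^{-r}$, because $Y_r$ contains a cap of comparable radius.

Choose a maximizer $x$ of largest norm. By homogeneity, $x$ lies in the relative interior of a face of the cube of some dimension $i\le n$. Call a cone \emph{active} if its distance from $x$ equals $\Phi(x)$. We claim that at least $i+1$ cones are active.

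Suppose that there are at most $i$. The distance to each active cone is a convex function, differentiable at $x$. Project the gradients onto the $i$-dimensional space parallel to the face. If the projections span this space, they form a basis. Then some vector in the space has positive inner product with all of them, and moving along it increases $\Phi$. If they do not span, some nonzero $e$ in the space is orthogonal to all of them. By convexity, $x\pm te$ are then maximizers for small $t>0$, and one of them has larger norm than $x$. Both cases are impossible, which proves the claim.

For each $i$, cover the radial projection of the $i$-dimensional faces by $O(\phi^{-i})$ fixed caps of radius $\phi$, and enlarge their radii to $C\phi$. We have shown that, for some $i$, one of the enlarged caps is contained in no shadow and is split by at least $i+1$ shadows. These two requirements concern disjoint families of obstacles. By Lemma~\ref{l.meet}(a), and Lemma~\ref{l.split}(a) with $s=r$, their joint probability for a given cap is at most $Ce^{-\alpha r}\eps^{i+1}$. The total is at most
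\[
C\sum_{i=0}^n\phi^{-i}\eps^{i+1}e^{-\alpha r}\le C\eps e^{(n-\alpha)r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.above}]
Let $Z_r=\omega_{n+1}y_r\sinh^nr$ be the visible area on the sphere of radius $r$. Then
\[
\E[Z_r]\sim2^{-n}\omega_{n+1}e^{-\beta}e^{-\delta r}.
\]
Let $\hat Z_r$ be the same area after deleting the obstacles that meet one fixed segment $L_r(\xi)$. Deleting them is the same as conditioning on $\xi\in Y_r$. So Fubini's theorem and rotation invariance give, for measurable $\varphi\ge0$,
\begin{equation}\label{e.bias}
\E[Z_r\varphi(Z_r)]=\E[Z_r]\,\E[\varphi(\hat Z_r)].
\end{equation}

Realize all the $\hat Z_r$ and $Z$ with the same obstacles, taking $o_rx_0$ as the fixed segment. Then $\hat Z_r$ is the area of the set of $x$ on the sphere about $o_r$ such that no obstacle belongs to $\cA_r(x)$. We claim that $\hat Z_r\to Z$ in $L^1$.

Fix $M$ large. For large $r$, the part of the sphere where $\theta\le1$ and $|v|\le M$ projects bijectively onto $\{|v|\le M\}$, with area element $(1+o(1))\,dv$. On this part $\theta=O(Me^{-r})$. By Lemma~\ref{l.horo}, the probability that exactly one of $x$ and $v$ is counted tends to $0$ uniformly. The rest of the sphere contributes $O(M^{-\delta})$ to $\E[\hat Z_r]$, by \eqref{e.psi}. The region $|v|>M$ contributes $O(M^{-\delta})$ to $\E[Z]$, by \eqref{e.b}. This proves the claim, and shows that $\E[Z]<\infty$.

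Let $\eps>0$ be small and not an atom of $Z$. By \eqref{e.bias} and Lemma~\ref{l.thin},
\[
\frac{\P[Z_r>\eps]}{\E[Z_r]}=\E[\hat Z_r^{-1};\hat Z_r>\eps]\to\E[Z^{-1};Z>\eps],\qquad\frac{\P[0<Z_r\le\eps]}{\E[Z_r]}\le C\eps^{1/n}.
\]
Also $\P[\hat Z_r\le\eps]=\E[Z_r;Z_r\le\eps]/\E[Z_r]\le C\eps$, so $Z>0$ almost surely. Letting $\eps\to0$ gives $\P[\V>r]/\E[Z_r]\to\E[1/Z]$. The limit is finite and positive by \eqref{e.order}.

Now let $d=2$. We use the renewal structure of random coverings of the line (compare \cite{FFS}). The horoball $\R\times[1,\infty)$ is convex, so the set of $v$ for which a given obstacle meets $\gamma_v$ is an interval. Hence the parts $Z_+$ and $Z_-$ of $Z$ coming from $v>0$ and $v<0$ are independent. For the same reason, if $0=v_0<v_1<\dots<v_k$, then $\bigcup_i\cA(v_i)$ is the disjoint union of the families $[\gamma_{v_i}]\setminus[\gamma_{v_{i-1}}]$. So $v_1,\dots,v_k$ are all counted with probability $\prod_i\tau(v_i-v_{i-1})$. Integration gives $\E[Z_\pm^k]=k!\,\mu^k$, where $\mu=\int_0^\infty\tau$. Thus $Z$ is a sum of two independent exponential variables of mean $\mu$, and $\E[1/Z]=1/\mu$.
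\end{proof}

\section{Visibility inside the covered set}\label{s.cov}

The recursion \eqref{e.rec} does not really need a Poisson process. Following \cite{BJST}, call a random closed set $\cZ\subset\H^2$ \emph{well-behaved} if it has these properties:
\begin{itemize}
\item its law is isometry-invariant and has positive correlations;
\item its restrictions to sets at distance at least some $R_0$ are independent;
\item for a unit disc $B$, the number of components of $B\setminus\cZ$ and the length of $B\cap\partial\cZ$ have finite means, and $\P[B\subset\cZ]>0$.
\end{itemize}
The union of a Poisson process of discs of bounded radius is an example.

It is proved in \cite[Section~3]{BJST} that for such a set there are $\alpha'\ge0$ and $\eps>0$ with the following properties. A given segment of length $t$ lies in $\cZ$ with probability $\Theta(e^{-\alpha't})$. If $d_\H(x,y)=t\ge4$, then the event that \emph{some} segment from $B(x,\eps)$ to $B(y,\eps)$ lies in $\cZ$, and the event that \emph{all} such segments do, both have probability $\Theta(e^{-\alpha't})$. In this section, constants depend on the law of $\cZ$.

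Let $\V'$ be the supremum of the lengths of the segments from $o$ that lie in $\cZ$. For the covered set, the lower bounds below appear in \cite{TC}, where the upper bounds are left open. Here we obtain only the order of magnitude, not the leading constant.

\begin{theorem}
Let $\cZ$ be well-behaved. For large $r$, the probability $\P[\V'\ge r]$ is $\Theta(1/r)$ if $\alpha'=1$, and $\Theta(e^{-(\alpha'-1)r})$ if $\alpha'>1$.
\end{theorem}

\begin{proof}
Let $Y_r'=\{\xi:L_r(\xi)\subset\cZ\}$. By compactness, $\V'\ge r$ exactly when $Y_r'\ne\emptyset$. Let $\xi,\xi'$ make an angle $\theta$. The part of $L_r(\xi')$ beyond distance $\log(1/\theta)+C$ is at distance at least $R_0$ from $L_r(\xi)$. Hence
\[
\P[\xi,\xi'\in Y_r']\le Ce^{-2\alpha'r}\max(\theta,e^{-r})^{-\alpha'},
\]
and the second moment method gives the lower bounds.

For the upper bounds, let $q_k$ be the probability that $Y'_r$ meets a given closed arc of angle $2\pi2^{-k}$, and put $h_k=2^kq_k$. Let $t_k=k\log2-t_*$. Here the constant $t_*\ge0$ is so large that this angle spans length less than $\eps$ on every circle about $o$ of radius at most $t_k$. Fix $k_*$ with $t_{k_*}\ge R_0+4$, and let $J=\lfloor r/\log2\rfloor$. The ``some'' estimate at distance $t_J$ gives $h_J\le C2^{-J(\alpha'-1)}$.

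Let $k_*\le k<J$, and cut an arc of angle $2\pi2^{-k}$ into halves $Q_1$ and $Q_2$. Let $E_i$ be the increasing event that, for some $\xi\in Q_i$, the part of $L_r(\xi)$ at distance at least $t_k$ from $o$ lies in $\cZ$. Independence, together with the ``some'' estimate at distance $t_k-R_0$, gives
\[
q_{k+1}\le C2^{-k\alpha'}\,\P[E_i].
\]
Positive correlations, together with the ``all'' estimate at distance $t_k$, give
\[
\P[Y_r'\text{ meets }Q_1\text{ and }Q_2]\ge c\,2^{-k\alpha'}\,\P[E_1]\,\P[E_2]\ge c\,2^{k\alpha'}q_{k+1}^2.
\]
The left side equals $2q_{k+1}-q_k$. So $h_{k+1}-h_k\ge c\,2^{k(\alpha'-1)}h_{k+1}^2$, as in \eqref{e.rec}. Therefore
\[
\P[\V'\ge r]\le h_{k_*}\le C\Big(\sum_{k=k_*}^J2^{k(\alpha'-1)}\Big)^{-1},
\]
which gives both upper bounds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJST} I.~Benjamini, J.~Jonasson, O.~Schramm and J.~Tykesson. Visibility to infinity in the hyperbolic plane, despite obstacles. \emph{ALEA} 6 (2009), 323--342.

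\bibitem{BGR} T.~B\"uhler, A.~Gusakova and K.~Recke. Critical Poisson hyperplane percolation in hyperbolic space has no unbounded cells. arXiv:2512.19425, 2025.

\bibitem{BHT} T.~B\"uhler, D.~Hug and C.~Th\"ale. Visibility and intersection density for Boolean models in hyperbolic space. \emph{Math. Nachr.} (2026). arXiv:2501.13447.

\bibitem{BT} T.~B\"uhler and C.~Th\"ale. The volume of hyperbolic Poisson zero cells: critical divergence and exact second moment. arXiv:2604.05760, 2026.

\bibitem{FFS} P.~J. Fitzsimmons, B.~Fristedt and L.~A. Shepp. The set of real numbers left uncovered by random covering intervals. \emph{Z. Wahrsch. Verw. Gebiete} 70 (1985), 175--189.

\bibitem{K} J.-P. Kahane. Produits de poids al\'eatoires ind\'ependants et applications. In \emph{Fractal Geometry and Analysis}, Kluwer, 1991, 277--324.

\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.

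\bibitem{L} R.~Lyons. Diffusions and random shadows in negatively curved manifolds. \emph{J. Funct. Anal.} 138 (1996), 426--448.

\bibitem{LPP} R.~Lyons, R.~Pemantle and Y.~Peres. Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. \emph{Ann. Probab.} 23 (1995), 1125--1138.

\bibitem{PB} S.~Porret-Blanc. Sur le caract\`ere born\'e de la cellule de Crofton des mosa\"{\i}ques de g\'eod\'esiques dans le plan hyperbolique. \emph{C. R. Math. Acad. Sci. Paris} 344 (2007), 477--481.

\bibitem{TC} J.~Tykesson and P.~Calka. Asymptotics of visibility in the hyperbolic plane. \emph{Adv. in Appl. Probab.} 45 (2013), 332--350. We refer to the version arXiv:1012.5220.

\bibitem{Z} Y.~Zhou. The higher-dimensional Shepp problem: an exact criterion for random ball coverings of tori. arXiv:2609.02156, 2026.

\end{thebibliography}
\end{document}
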